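\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\|#1\|}

\title{Distinct distances on curves via short chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Charalambides' theorem that $N$ points on a real
algebraic curve of degree $m$ in $\R^d$ determine $\gtrsim_{m,d}N^{5/4}$
distinct distances if no component of the curve is an algebraic helix. The
proof yields the larger exponent $3/2$. It needs neither an incidence theorem
nor a theorem of Elekes--Szab\'o type. The count is done by
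inclusion--exclusion, and the helices are identified by the vanishing of one
$2\times2$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $P\subset\R^d$, write
\[\Delta(P):=\{\norm{p-q}\mid p,q\in P\}.\]
Erd\H{o}s \cite{erdos} asked how small this set can be in terms of $|P|$. In
the plane, Guth and Katz \cite{guthkatz} proved that
$|\Delta(P)|\gtrsim|P|/\log|P|$, which is sharp up to a factor
$\sqrt{\log|P|}$. Charalambides \cite{char} found that the exponent of $|P|$
rises above $1$ when $P$ is confined to an algebraic curve of bounded degree,
with one family of exceptions. The purpose of this article is to give a simple
proof of his theorem.

\subsection{Helices}

The exceptional curves are the following.

\begin{definition}[Helices]\label{def:helix}
A \emph{generalized helix} is a non-constant curve in $\R^d$ which, after an
isometry, has the form
\begin{equation}\label{eq:helix}
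\gamma(t)=(\alpha_1\cos\lambda_1t,\alpha_1\sin\lambda_1t,\ldots,
\alpha_k\cos\lambda_kt,\alpha_k\sin\lambda_kt,\,tw),
\end{equation}
where $k\ge0$, the real numbers $\alpha_j,\lambda_j$ are non-zero and
$w\in\R^{d-2k}$. It is an \emph{algebraic helix} if $k=0$, or if $w=0$ and all
the ratios $\lambda_i/\lambda_j$ are rational.
\end{definition}

Thus the algebraic helices are the lines and the closed geodesics of flat
tori. On a helix, $\norm{\gamma(s)-\gamma(t)}$ depends only on $|s-t|$, so $N$
equally spaced points determine at most $N$ distances.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\R^d$ be a real algebraic curve of degree $m$, none of whose
irreducible components is an algebraic helix. Then every finite set
$P\subset\Gamma$ satisfies
\[|\Delta(P)|\gtrsim_{m,d}|P|^{1+\frac12}.\]
\end{theorem}

The main theorem of \cite{char} is this statement with the exponent
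$1+\frac14$. Its proof there relies on the Pach--Sharir incidence theorem, a
study of flexible frameworks on $\Gamma$, and a characterization of helices
due to D'Angelo and Tyson.

\begin{remark}
In the plane, the exponent was raised to $4/3$ by Pach and de Zeeuw \cite{pdz}
and to $3/2$ by Solymosi and Zahl \cite{sz}. In arbitrary dimension, Raz
\cite{raz} obtained $4/3$ by combining the Elekes--Szab\'o theorem of Raz,
Sharir and de Zeeuw \cite{rsz} with the rigidity lemmas of \cite{char}. All of
these proofs depend on bounds of Szemer\'edi--Trotter type. We do not know of
a source for the exponent $3/2$ when $d\ge3$, although one would expect to
reach it by using \cite{sz} in Raz's argument. Our contribution is mainly the
proof, which uses none of these results. Apart from basic analysis and
algebraic geometry, it needs only the Tarski--Seidenberg theorem, whose role
is to keep the constants uniform.
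\end{remark}

\subsection{Outline of proof}

We may suppose that $P$ consists of $N$ points on a monotone analytic arc
(Section~\ref{sect:simple}). Following Elekes \cite{elekes} and Charalambides,
we attach to a chord $pq$ the plane curve traced by the distances to $p$ and
$q$ from a point moving along the arc. We use only about $N$ chords, each
joining two nearly consecutive points of $P$. If any two of their curves meet
in a bounded number of points, then by inclusion--exclusion they carry
$\gtrsim N^2$ different pairs of distances. Because the chords are short, a
typical pair consists of distances only $\lesssim|\Delta(P)|/N$ places apart
in the ordered list of all distances. Hence $N^2\lesssim|\Delta(P)|^2/N$
(Section~\ref{sect:count}). This count of close pairs is adapted from the work
of Ruzsa, Shakan, Solymosi and Szemer\'edi on sumsets \cite{rsss}. Nearly
consecutive pairs were brought into Elekes--Szab\'o problems by Solymosi and
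Zahl \cite{sz}.

To control the intersections, we give the distances a sign. Each plane curve
then becomes the graph of an analytic function on an interval containing $0$.
Its value at $0$ is the signed length of the chord, and its slope there is the
cosine of the angle between the chord and the arc. Two curves can therefore
overlap only if their chords have the same length and the same angle
(Section~\ref{sect:admiss}). Such coincidences are rare unless length and
angle are functionally dependent, and a short computation shows that this
happens only on helices (Section~\ref{sect:degen}).

\section{Prerequisites}\label{sect:prereq}

\subsection{Notation}

Fix $m$ and $d$. A quantity is \emph{bounded} if it is at most a constant
depending only on $m$ and $d$, and $a\gtrsim b$ means that $a\ge cb$ for some
$c=c(m,d)>0$. Since $0\in\Delta(P)$ for non-empty $P$, we may always assume
that $|P|$ exceeds any given bounded quantity. \emph{Analytic} means
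real-analytic, and $\partial_1,\partial_2$ are the partial derivatives of a
function of two variables.

\subsection{Curves}

A \emph{real algebraic curve of degree at most $m$} is a set
$\Gamma=Z\cap\R^d$, where $Z\subset\C^d$ is a one-dimensional algebraic set
defined by polynomials $f_1,\ldots,f_r$ of degree at most $m$. Its
\emph{irreducible components} are the sets $C\cap\R^d$, where $C$ is an
irreducible component of $Z$. Note that $\Gamma$ is the zero set in $\R^d$ of
the real polynomial $G=\sum_i|f_i|^2$, which has degree at most $2m$.

This covers both the algebraic and the geometric degree of \cite{char}, since
a curve of geometric degree $m$ is defined by polynomials of degree at most
$m$ \cite[Proposition~3]{heintz}. Open subsets of curves, which \cite{char}
also allows, are handled by passing to the Zariski closure.

\subsection{Semialgebraic sets}

Call a set in a Euclidean space of bounded dimension \emph{tame} if it is a
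Boolean combination of sign conditions on a bounded number of real polynomials
of bounded degree. Call a map tame if its graph is tame.

\begin{theorem}[Tarski--Seidenberg; see {\cite[Section~5.2]{bcr}}]
Every first-order formula in the language of ordered fields is equivalent over
$\R$ to a formula without quantifiers.
\end{theorem}

Treating the coefficients of the polynomials as free variables, we see that a
set defined from tame sets and real constants by a formula of bounded length
is tame. In particular, projections and fibers are tame, as are the functions
obtained from tame functions by arithmetic operations, square roots,
composition, inversion and differentiation.

\begin{lemma}\label{lemma:tame}
\leavevmode
\begin{enumerate}
\item A tame set with empty interior lies in the zero set of a non-zero
polynomial of bounded degree.
\item A countable tame set has bounded cardinality.
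\item A tame analytic function on an open interval either vanishes identically
or has a bounded number of zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the product of the non-zero polynomials describing the set. Near
a point where the product does not vanish, all the signs are constant, so such
a point could belong to the set only as an interior point. For (2), apply (1)
to the projection of the set to each coordinate axis. Finally, (3) follows
from (2), because a non-zero analytic function has isolated zeros.
\end{proof}

\section{Step 1: A counting problem in the plane}\label{sect:count}

\begin{definition}[Simple arc]
A \emph{simple arc} is a tame analytic map $\gamma:I\to\R^d$, defined on an
open interval, such that $\gamma_1(t)=t$ and each coordinate $\gamma_j$ is
non-increasing or non-decreasing.
\end{definition}

Let $\gamma$ be a simple arc. The function
\[v(s,t):=\int_0^1\dot\gamma(s+u(t-s))\,du\]
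is analytic and symmetric on $I^2$, has first coordinate $1$, and satisfies
$\gamma(t)-\gamma(s)=(t-s)v(s,t)$. Hence the \emph{signed distance}
\[\sigma(s,t):=(t-s)\norm{v(s,t)}=\pm\norm{\gamma(t)-\gamma(s)}\]
is tame, antisymmetric and analytic on all of $I^2$, including the diagonal.
Differentiating $\sigma^2$, and using continuity on the diagonal, gives
\begin{equation}\label{eq:mono}
\partial_2\sigma(s,t)=\frac{\dot\gamma(t)\cdot v(s,t)}{\norm{v(s,t)}}>0.
\end{equation}
The inequality holds because each product $\dot\gamma_j(t)v_j(s,t)$ is
non-negative by monotonicity, and the first equals $1$. So $\sigma(s,t)$ is
strictly increasing in $t$ and strictly decreasing in $s$. Note also that
$\partial_2\sigma(t,t)=\norm{\dot\gamma(t)}$.

\begin{definition}[Signed Elekes curves]
For $s,t\in I$, let
\[\Xi_{st}:=\{(\sigma(t,x),\sigma(s,x))\mid x\in I\}\subset\R^2.\]
A list of pairs $(s_1,t_1),\ldots,(s_M,t_M)$ with $s_i\ne t_i$ is
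\emph{$K$-admissible} if
\begin{enumerate}
\item the closed intervals with endpoints $s_i,t_i$ are pairwise disjoint;
\item $|\Xi_{s_it_i}\cap\Xi_{s_jt_j}|\le K$ whenever $i\ne j$.
\end{enumerate}
\end{definition}

The next proposition takes the place of the incidence theorem.

\begin{proposition}\label{prop:count}
Let $T\subset I$ have $N$ elements. If $T^2$ contains a $K$-admissible list of
$M\ge1$ pairs and $KM\le N$, then
\[|\Delta(\gamma(T))|\ge\tfrac1{12}MN^{1/2}.\]
\end{proposition}

\begin{proof}
List the set $\Sigma=\sigma(T^2)$ as $\delta_1<\cdots<\delta_D$, so that
$D\le2|\Delta(\gamma(T))|$. Each of the sets
\[E_i:=\{(\sigma(t_i,x),\sigma(s_i,x))\mid x\in T\}
\subset\Sigma^2\cap\Xi_{s_it_i}\]
has $N$ elements by \eqref{eq:mono}. Their union $E$ therefore satisfies
\[|E|\ge MN-K\binom M2\ge\frac{MN}2.\]

Define the \emph{gap} of $(\delta_a,\delta_b)\in\Sigma^2$ to be $|a-b|$. Fix
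$x\in T$. Since $s\mapsto\sigma(s,x)$ is strictly decreasing, the $M$
intervals with endpoints $\sigma(t_i,x),\sigma(s_i,x)$ are pairwise disjoint
and have positive length. Thus the $M$ points of $E$ arising from $x$ have
positive gaps whose sum is at most $D$. Summing over $x$, the gaps of all the
points of $E$ add up to at most $ND$.

It follows that at most $MN/4$ points of $E$ have gap greater than $4D/M$, so
at least $MN/4$ have gap between $1$ and $4D/M$. At most $2D$ points of
$\Sigma^2$ have any given gap, whence
\[\frac{MN}4\le2D\cdot\frac{4D}M.\]
Therefore $M^2N\le32D^2\le128|\Delta(\gamma(T))|^2$.
\end{proof}

To find admissible lists, we record two numbers for each chord.

\begin{definition}[Degenerate arc]\label{def:degen}
The \emph{chord map} of $\gamma$ is the tame analytic map $\Phi:I^2\to\R^2$
given by
\[\Phi(s,t):=\left(\sigma(s,t),\
\frac{\partial_2\sigma(s,t)}{\norm{\dot\gamma(t)}}\right).\]
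The arc is \emph{degenerate} if the Jacobian determinant $J$ of $\Phi$
vanishes identically.
\end{definition}

By \eqref{eq:mono}, the second coordinate of $\Phi$ is the cosine of the angle
between the chord and the tangent at $\gamma(t)$.

\begin{theorem}\label{thm:arc}
If the simple arc $\gamma$ is not degenerate, then
$|\Delta(P)|\gtrsim|P|^{3/2}$ for every finite set $P\subset\gamma(I)$.
\end{theorem}

\section{Step 2: Finding an admissible list}\label{sect:admiss}

The behavior of Elekes curves near a coordinate axis is already exploited in
\cite[Section~4.1]{char}. With signed distances, it is enough to look at one
point and the slope there.

\begin{lemma}\label{lemma:meet}
There is a bounded integer $K\ge1$ such that $|\Xi_{st}\cap\Xi_{s't'}|\le K$
whenever $\Phi(s,t)\ne\Phi(s',t')$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $x\mapsto\sigma(t,x)$ is an analytic diffeomorphism from
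$I$ onto an open interval $U_t$, and it sends $t$ to $0$. So $\Xi_{st}$ is the
graph of the tame analytic function $f_{st}:U_t\to\R$ defined by
\[f_{st}(\sigma(t,x))=\sigma(s,x).\]
Evaluating this identity and its derivative at $x=t$ gives
\[(f_{st}(0),f_{st}'(0))=\Phi(s,t).\]
Hence $f_{st}-f_{s't'}$ does not vanish identically on the open interval
$U_t\cap U_{t'}$, which contains $0$. By Lemma~\ref{lemma:tame}(3), it has a
bounded number of zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Let $T=\gamma^{-1}(P)$ and $N=|T|=|P|$. The function $J$ is tame, analytic and
not identically zero, so its zero set is tame and has empty interior. By
Lemma~\ref{lemma:tame}(1), this set lies in the zero set of a non-zero
polynomial of degree less than some bounded integer $L$. Such a polynomial
cannot vanish on the whole of a grid $B\times B$ with $|B|=L$.

Take $\lfloor N/L\rfloor$ disjoint blocks of $L$ consecutive elements of $T$.
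In each block we can choose $s,t$ with $J(s,t)\ne0$. Here $s\ne t$, since
$\Phi$ equals $(0,1)$ along the diagonal and so $J$ vanishes there. Pairs from
different blocks span disjoint intervals.

For each $y\in\R^2$, the set $\{\Phi=y,\ J\ne0\}$ is tame, and it is discrete
by the inverse function theorem. By Lemma~\ref{lemma:tame}(2), its cardinality
is bounded. So $\Phi$ takes $\gtrsim N$ different values on the chosen pairs.
Keep one pair for each value, and discard more if necessary, so that the
number $M$ of remaining pairs satisfies $M\gtrsim N$ and $M\le N/K$. By
Lemma~\ref{lemma:meet}, these pairs form a $K$-admissible list, and
Proposition~\ref{prop:count} gives $|\Delta(P)|\gtrsim N^{3/2}$.
\end{proof}

\section{Reduction to simple arcs}\label{sect:simple}

As in \cite[Section~6]{char}, we cut the curve into monotone pieces.

\begin{lemma}\label{lemma:simple}
Let $\Gamma\subset\R^d$ be a real algebraic curve of degree at most $m$, and
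let $P\subset\Gamma$ be finite, with $|P|$ sufficiently large in terms of $m$
and $d$. After a rotation, $\Gamma$ contains a simple arc passing through
$\gtrsim|P|$ points of $P$.
\end{lemma}

\begin{proof}
Rotate so that the points of $P$ have distinct first coordinates. Let
$2\le j\le d$. The projection of $\Gamma$ to the $(X_1,X_j)$-plane is tame,
and has empty interior because $Z$ is one-dimensional. It therefore lies in
the zero set of a non-zero real polynomial $F_j(X,Y)$ of bounded degree. We
may take $F_j$ to be square-free and of positive degree in $Y$. Its leading
coefficient and discriminant with respect to $Y$ are then non-zero polynomials
in $X$ of bounded degree.

Cut $\R$ at the zeros of these polynomials, for all $j$. On each resulting
open interval, $F_j(t,\cdot)$ has constant degree and simple roots. Its real
roots, taken in increasing order, are thus a bounded number of tame functions
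of $t$, which are analytic by the implicit function theorem. By
Lemma~\ref{lemma:tame}(3) applied to their derivatives, a bounded number of
further cuts makes all of them monotone.

At most one point of $P$ lies over each cut. Every other point of $P$ lies on
one of the simple arcs $\gamma(t)=(t,\gamma_2(t),\ldots,\gamma_d(t))$ obtained
by choosing an interval and a root $\gamma_j$ of each $F_j$. There is a
bounded number of these arcs, so one of them passes through $\gtrsim|P|$
points of $P$. For this arc the tame analytic function $G\circ\gamma$ has
$\gtrsim|P|$ zeros, where $G$ is the polynomial defining $\Gamma$. Since $|P|$
is large, Lemma~\ref{lemma:tame}(3) gives $G\circ\gamma\equiv0$, so the arc
lies in $\Gamma$.
\end{proof}

\section{Which arcs are degenerate?}\label{sect:degen}

We examine the quotient of the two partial derivatives of $\sigma$. This
device goes back to Elekes and R\'onyai \cite{er}, and versions of it are used
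in \cite{char} and \cite{raz}. It will show that on a degenerate arc the
length of a chord depends only on the length of the arc it subtends. Curves
with this property are the screw lines classified by von Neumann and
Schoenberg \cite{vns}; we include a proof of the case we need.

\begin{lemma}\label{lemma:helix}
A degenerate simple arc is part of a generalized helix.
\end{lemma}

\begin{proof}
Reparametrize $\gamma$ by arc length, keeping the names $\gamma$, $\sigma$,
$\Phi$ and $I$. This change of variable is analytic with positive derivative,
so $\partial_2\sigma$ is still positive and the Jacobian of $\Phi$ still
vanishes. Now $\Phi=(\sigma,\partial_2\sigma)$, and therefore
\[0=\partial_1\sigma\,\partial_2^2\sigma
-\partial_2\sigma\,\partial_1\partial_2\sigma
=-(\partial_2\sigma)^2\,
\partial_2\!\left(\frac{\partial_1\sigma}{\partial_2\sigma}\right).\]
So $\partial_1\sigma/\partial_2\sigma$ does not depend on the second variable.
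On the diagonal it equals $-1$, because $\sigma(s,s)\equiv0$. Hence
$(\partial_1+\partial_2)\sigma=0$ throughout $I^2$. The operator
$\partial_1+\partial_2$ then also annihilates
$\partial_1\partial_2(\sigma^2)=-2\,\dot\gamma(s)\cdot\dot\gamma(t)$, which
means that
\begin{equation}\label{eq:skew}
\ddot\gamma(s)\cdot\dot\gamma(t)+\dot\gamma(s)\cdot\ddot\gamma(t)=0
\qquad\text{for all }s,t\in I.
\end{equation}

Let $V$ be the span of the vectors $\dot\gamma(t)$; it contains every
$\ddot\gamma(t)$. Choose a basis $e_i=\dot\gamma(t_i)$ of $V$, and define a
linear map $A$ on $\R^d$ by $Ae_i=\ddot\gamma(t_i)$ and $A|_{V^\perp}=0$. By
\eqref{eq:skew}, $A$ is skew-symmetric, and for all $t$ and $i$,
\[\ddot\gamma(t)\cdot e_i=-\dot\gamma(t)\cdot Ae_i=A\dot\gamma(t)\cdot e_i.\]
Both $\ddot\gamma(t)$ and $A\dot\gamma(t)$ lie in $V$, so
$\ddot\gamma=A\dot\gamma$. Thus $\dot\gamma(t)=\exp(At)u$ for some $u\in\R^d$.
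Since $A$ is skew-symmetric, we can write $u=Ab+w$ with $Aw=0$, and
integration gives
\[\gamma(t)=c+\exp(At)b+tw.\]
In suitable orthonormal coordinates, $\exp(At)$ rotates some coordinate planes
at constant speeds and fixes the remaining coordinates. So $\gamma$ has the
form \eqref{eq:helix} after an isometry.
\end{proof}

It remains to see that the helix is algebraic; compare
\cite[Lemma~7.4]{char}.

\begin{lemma}\label{lemma:algebraic}
If a real algebraic curve $\Gamma=Z\cap\R^d$ contains an arc of a generalized
helix, then some irreducible component of $\Gamma$ is an algebraic helix.
\end{lemma}

\begin{proof}
Let $\gamma:\R\to\R^d$ be the helix, written as in \eqref{eq:helix}. Some
irreducible component $C$ of $Z$ contains $\gamma(t)$ for uncountably many
$t$, and hence for all $t\in\R$ by analyticity. If $k=0$, then $C\cap\R^d$ is
the line $\gamma(\R)$.

Let $k\ge1$. The hyperplane $X_2=0$ does not contain $C$, so it meets $C$ in a
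finite set. This set contains $\gamma(2\pi n/\lambda_1)$ for every $n\in\Z$.
Therefore $\gamma(a)=\gamma(b)$ for some $a\ne b$. This forces $w=0$ and
$\lambda_j(a-b)\in2\pi\Z$ for every $j$, so $\gamma$ is an algebraic helix.

To see that $C$ has no other real points, rescale $t$ so that the $\lambda_j$
are integers. The formulas $X_{2j-1}\pm iX_{2j}=\alpha_jz^{\pm\lambda_j}$,
with the other coordinates zero, define a finite morphism
$\C\setminus\{0\}\to\C^d$ which sends $e^{it}$ to $\gamma(t)$. Its image is a
closed irreducible curve containing $\gamma(\R)$, and so equals $C$. At a real
point we have $|X_1+iX_2|=|X_1-iX_2|$, so $|z|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:simple}, we may assume that $\gtrsim|P|$ points of $P$ lie
on a simple arc contained in $\Gamma$. By Lemmas~\ref{lemma:helix} and
\ref{lemma:algebraic} and the hypothesis on $\Gamma$, this arc is not
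degenerate. Theorem~\ref{thm:arc} now gives $|\Delta(P)|\gtrsim|P|^{3/2}$.
\end{proof}

\section{Further remarks}

When $m$ is the geometric degree, the constant in Theorem~\ref{thm:main} can
be taken independent of $d$, as it is in \cite{raz}. Indeed, some component
$C$ contains a set $P'$ of at least $|P|/m$ points of $P$. An irreducible
curve of degree at most $m$ spans an affine space of dimension at most $m$, so
the real affine span $W$ of $P'$ has dimension at most $m$. If $|P'|>m$, then
every complex hyperplane containing $W$ contains $C$, by B\'ezout's theorem.
We may thus apply Theorem~\ref{thm:main} inside $W$.

Charalambides also proves analogues of his theorem for pinned triangle areas
and for other polynomial functions of two points. We have not treated these.
Sections~\ref{sect:count} and \ref{sect:admiss} depend on the monotonicity
\eqref{eq:mono}, which for other quantities need not hold after a bounded
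number of cuts.

\end{document}
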